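\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\GR}{{\mathbb R}}
\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Minimality of Veech 1969 extensions]{A short proof of the minimality criterion for Veech 1969 type extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E05; Secondary 37A05, 37B05, 37B10}

\begin{abstract}
Ferenczi and Hubert determined, for $N$ prime, which $\GZ/N\GZ$ extensions of an irrational rotation by the indicator of an interval are minimal. We prove their theorem in about a page, using only the density of $\GZ+\alpha\GZ$. The proof works for every $N$ and every step function, and gives the two conjectures of their paper. We also give short proofs of their word combinatorial criterion and of their theorems on unique ergodicity, from which we remove the hypothesis of full ramification.
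\end{abstract}
\maketitle

In 1969, W.A. Veech \cite{ve69} studied the parity of the number of visits paid to an interval $[0,\beta[$ by an orbit of the rotation of irrational angle $\alpha$. This parity is governed by a two-point extension of the rotation, which can be minimal without being uniquely ergodic. Veech proved that it is minimal when $\beta$ lies outside $\GZ(\alpha)=\GZ+\alpha\GZ$, and his work was carried over to other groups and step functions by M. Stewart \cite{ste} and K.D. Merrill \cite{mer}. The complete criterion of minimality for the extensions by $\GZ/N\GZ$, $N$ prime, is Theorem 1 of S. Ferenczi and P. Hubert \cite{fh}: minimality fails exactly when $\beta\in N\GZ(\alpha)$.

The proof in \cite{fh} suspends the extension to a flow on $N$ slit tori and cuts this surface along saddle connections. The possible homological relations between these are then found from a circulant matrix and the irreducibility of the cyclotomic polynomial. The same arithmetic condition appears, for all $N$, in two works on the measure-theoretic problem. M. Guenais and F. Parreau \cite[Corollaire 1]{gp} characterize ergodicity for every $\beta$, by means of Ostrowski expansions and towers. J. Beck, W.W.L. Chen and Y. Yang \cite[Theorem 2.1]{bcy} characterize the equidistribution of geodesics for $\beta\in\GZ(\alpha)$ by a {\em GCD criterion}, and construct invariant sets in the exceptional cases. For extensions by the circle, a criterion of minimality was given by I. Oren \cite{ore}.

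Thus what we contribute in Theorem \ref{main} below is the proof. It needs no surface, measure, continued fraction or decomposition into minimal components. We look at the fibres of the limit set of one orbit, and observe that a fibre of smallest cardinality stays constant over an interval. If $\beta\notin\GZ(\alpha)$, the jump at $0$ makes this fibre invariant under adding $1$. If $\beta=m\alpha+n$, an explicit change of coordinates gives the fibres a dense group of periods, and this makes them invariant under adding $m$ and $n$. Primality plays no part, so we get Conjecture 1 of \cite{fh}. The same argument gives an explicit criterion for all step functions over a rotation (Theorem \ref{step}), which contains Conjecture 2 of \cite{fh}.

The ingredients are classical. Invariant sets of group extensions are commonly described by their fibres; for finite extensions of minimal shifts, see the {\em cobounding maps} of \cite{bgnpp}. Following a jump along an orbit is an old way to exclude coboundaries \cite{fks,ore}. Our change of coordinates is the integer-valued form of the telescoping sum that goes back to E. Hecke \cite{hec}; see also \cite[Section 2.1]{gp}.

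Sections \ref{srauzy} and \ref{sue} are independent of the above, and concern two other results of \cite{fh}. We derive their criterion by Rauzy graphs (Theorem \ref{rauzy}) from M. Keane's argument \cite{kea}. Then we show that a minimal extension of a linearly recurrent interval exchange transformation, with at most two marked points, is uniquely ergodic (Theorem \ref{ue}). For two marked points, \cite{fh} assumes in addition that the extension is fully ramified. Merrill's counter-example, as presented in \cite[Section 3.1]{fh}, shows that three marked points cannot be allowed.

\section{Definitions}
\subsection{Interval exchanges}
Let $I=[0,1[$, with Lebesgue measure $\lambda$.

\begin{definition}
Let $0=\gamma_0<\dots<\gamma_r=1$. An {\em interval exchange transformation} is a bijection $T$ of $I$ which is a translation on each $I_i=[\gamma_{i-1},\gamma_i[$. We put $\Gamma=\{\gamma_0,\dots,\gamma_{r-1}\}$, and call $\beta_1,\dots,\beta_{r-1}$ the nonzero left ends of the $TI_i$.

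A transformation is {\em minimal} if all its forward orbits are dense, and {\em uniquely ergodic} if it preserves only one probability measure.
\end{definition}

\subsection{Veech 1969}
Throughout, $N\geq 2$ and $A=\GZ/N\GZ$. A subset $S$ of $A$ is {\em nontrivial} if it is neither empty nor equal to $A$. Its {\em stabilizer} $\{s: S+s=S\}$ is then a proper subgroup of $A$. Greatest common divisors are written $(N,m,n)$.

\begin{definition}\label{ext}
A {\em step function with $q$ marked points} is a map $f:I\to A$ equal to a constant $a_i$ on each $[\zeta_{i-1},\zeta_i[$, where $0=\zeta_0<\zeta_1<\dots<\zeta_{q+1}=1$. The {\em Veech 1969 type extension} of $T$ by $f$ is the bijection of $I\times A$ given by
$$T_f(x,s)=(Tx,s+f(x)).$$
The {\em Veech $N$-example} is the case $Tx=x+\alpha$ modulo $1$, $f=1_{[0,\beta[}$, and $T_{1-f}$ is its {\em variant}.
\end{definition}

When $T$ is a rotation, we identify $I$ with $\GR/\GZ$, and functions on $I$ with $1$-periodic functions on $\GR$.

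\subsection{Word combinatorics}
These notions are needed only in Sections \ref{srauzy} and \ref{sue}.

\begin{definition}
The {\em cylinder} of a word $w=w_0\dots w_{n-1}$ is $[w]=\bigcap_{k<n}T^{-k}I_{w_k}$, and $n$ is its {\em order}. The language $L(T)$ is the set of words with nonempty cylinder. The {\em Rauzy graph} $G_n$ has as vertices the words of length $n$ of $L(T)$, with an edge between $w$ and $w'$ when $T[w]$ meets $[w']$.

We call $T$ {\em linearly recurrent} if, for some integer $C$ and all $n$, each word of length $Cn$ of $L(T)$ contains all the words of length $n$ of $L(T)$.
\end{definition}

By induction, the nonempty cylinders of order $n$ are semi-open intervals on which $T,\dots,T^n$ are translations. Their left ends are the points $T^{-k}\gamma$, $\gamma\in\Gamma$, $0\leq k<n$.

\section{Minimality}
\subsection{The criterion for Veech $N$-examples}\label{smain}
For $N$ prime and $\beta$ irrational, the following is Theorem 1 of \cite{fh}. The general case is their Conjecture 1, which they also phrase for the suspension flow.

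\begin{theorem}\label{main}
Let $T$ be the rotation of irrational angle $\alpha$, let $0<\beta<1$, $f=1_{[0,\beta[}$ and $N\geq 2$. Then
\begin{itemize}
\item $T_f$ fails to be minimal exactly when $\beta=m\alpha+n$,
\item $T_{1-f}$ fails to be minimal exactly when $\beta=m\alpha+n+1$,
\end{itemize}
for some integers $m$, $n$ with $(N,m,n)>1$.
\end{theorem}

We need one lemma.

\begin{lemma}\label{fibre}
Let $T$ be the rotation of irrational angle $\alpha$, and $f$ a step function such that $T_f$ is not minimal. There is a $1$-periodic map $K$ from $\GR$ to the subsets of $A$ which satisfies
\begin{equation}\label{eqK}
K(x+\alpha)=K(x)+f(x)\qquad\text{for all }x,
\end{equation}
and takes a constant nontrivial value $S$ on some nonempty open interval $J$.
\end{lemma}
\noindent{\bf Proof}\\
Fix a forward orbit which is not dense. Let $K(x)$ be the set of $s$ such that, for every $\ep>0$, this orbit visits $[x,x+\ep[\times\{s\}$ infinitely often. For small $\ep$, the bijection $T_f$ sends this set onto $[x+\alpha,x+\alpha+\ep[\times\{s+f(x)\}$, which gives \eqref{eqK}. No $K(x)$ is empty, as $A$ is finite and an orbit of $T$ visits every interval infinitely often. Some $K(x)$ differs from $A$, as our orbit is not dense.

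Choose $x_0$ such that $S=K(x_0)$ has the smallest cardinality; then $S$ is nontrivial. For some $\ep>0$, the orbit visits $[x_0,x_0+\ep[\times(A\setminus S)$ only finitely often. On $J=]x_0,x_0+\ep[$ we thus have $K(x)\subset S$, and $K(x)=S$ by the choice of $x_0$.\qed\\

\noindent{\bf Proof of Theorem \ref{main}}\\
We have
$$f(x)=\fl{x}-\fl{x-\beta}.$$
We prove the first item for every real $\beta$, with $f$ defined by this formula. This covers the second item: replacing $\beta$ by $\beta-1$ replaces $f$ by $f-1$, and $s\mapsto -s$ conjugates $T_{f-1}$ to $T_{1-f}$.\\

\noindent{\bf First case: $\beta\notin\GZ(\alpha)$.}
Suppose $T_f$ is not minimal, and take $K$, $S$, $J$ from Lemma \ref{fibre}. Choose $k,l\geq 1$ such that $-k\alpha$ and $l\alpha$ are in $J+\GZ$. For all $x$ near $0$, iterating \eqref{eqK} from $x-k\alpha$ to $x+l\alpha$ gives
\begin{equation}\label{eqS}
S=S+\sum_{j=-k}^{l-1}f(x+j\alpha).
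\end{equation}
When $x$ crosses $0$, the term $j=0$ jumps by $1$. The other terms do not change, since $f$ jumps only on $\GZ$ and $\beta+\GZ$. Hence $S+1=S$, which is impossible. So $T_f$ is minimal.\\

\noindent{\bf Second case: $\beta=m\alpha+n$.}
Put
$$g_m(x)=\sum_{j=1}^{m}\fl{x-j\alpha},$$
where $\sum_{j=1}^m$ means $-\sum_{j=m+1}^0$ if $m<0$. By telescoping,
\begin{equation}\label{eqg}
g_m(x+\alpha)-g_m(x)=\fl{x}-\fl{x-m\alpha},\qquad g_m(x+1)-g_m(x)=m,
\end{equation}
and the first of these differences is $f(x)-n$.

If $d=(N,m,n)>1$, then $s-g_m(x)$ modulo $d$ is well defined on $\GR/\GZ\times A$ and invariant under $T_f$. Each of its $d$ level sets contains an interval, so no orbit, even two-sided, is dense.

Conversely, suppose $T_f$ is not minimal, and take $K$, $S$, $J$ from Lemma \ref{fibre}. By \eqref{eqK} and \eqref{eqg}, the sets $K'(x)=K(x)-g_m(x)$ satisfy
\begin{equation}\label{eqK'}
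K'(x+\alpha)=K'(x)+n,\qquad K'(x+1)=K'(x)-m.
\end{equation}
Thus $K'$ has the periods $N\alpha$ and $N$, which generate a dense subgroup of $\GR$. On a subinterval of $J$, it is equal to a fixed translate of $S$, so it is equal to that translate everywhere. By \eqref{eqK'}, $m$ and $n$ lie in the stabilizer of $S$, a proper subgroup of $A$. Hence $(N,m,n)>1$.\qed

\subsection{A criterion for all step functions over a rotation}
Let $f$ be as in Definition \ref{ext}. Its jumps on the circle are $e_0=a_1-a_{q+1}$ at $\zeta_0$, and $e_i=a_{i+1}-a_i$ at $\zeta_i$ for $1\leq i\leq q$. We write
$$\zeta_i=z_i+m_i\alpha+n_i,\qquad m_i,n_i\in\GZ,\quad 0\leq i\leq q,$$
where the real numbers $z_i$ are chosen so that $z_i=z_j$ whenever $\zeta_i-\zeta_j\in\GZ(\alpha)$.

\begin{theorem}\label{step}
Let $T$ be the rotation of irrational angle $\alpha$. Then $T_f$ is minimal if and only if $A$ is generated by the elements
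$$u=\sum_{i=0}^q m_ie_i,\qquad v=a_{q+1}-\sum_{i=0}^q n_ie_i,\qquad E(z)=\sum_{i:\,z_i=z}e_i,$$
where $z$ ranges over $\{z_0,\dots,z_q\}$.
\end{theorem}
\noindent{\bf Proof}\\
We have $f(x)=a_{q+1}+\sum_i\fl{x-\zeta_i}e_i$. By \eqref{eqg}, the function $g(x)=-\sum_i g_{m_i}(x-z_i)e_i$ satisfies
$$f(x)=g(x+\alpha)-g(x)+v+\sum_z\fl{x-z}E(z),\qquad g(x+1)=g(x)-u.$$
If our elements lie in a proper subgroup $H$, then $s-g(x)$ modulo $H$ is well defined and invariant, and $T_f$ is not minimal.

Conversely, suppose $T_f$ is not minimal. Take $K$, $S$, $J$ from Lemma \ref{fibre}, and let $H$ be the stabilizer of $S$. Given $z$, choose $k,l>\max|m_i|$ with $z-k\alpha$ and $z+l\alpha$ in $J+\GZ$. Then \eqref{eqS} holds for $x$ near $z$, and the sum in it jumps by $E(z)$ at $z$. So every $E(z)$ is in $H$, and the sets $K'(x)=K(x)-g(x)+H$ satisfy
$$K'(x+\alpha)=K'(x)+v,\qquad K'(x+1)=K'(x)+u.$$
As before, $K'$ is everywhere equal to one translate of $S$, so $u$ and $v$ are in $H$ too.\qed

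\begin{remark}
For $q=1$ and $\zeta_1=m\alpha-n$, the condition is $(N,u,v)=1$, with $u=m(a_2-a_1)$ and $v=a_2+n(a_2-a_1)$. If $m=\bar mn+1$, then
$$-u+\bar mv=a_1+(\bar m-1)a_2,\qquad -nu+mv=ma_2,$$
and this change of generators has determinant $-1$. The condition becomes $(N,a_1+(\bar m-1)a_2,ma_2)=1$, which is Conjecture 2 of \cite{fh}.
\end{remark}

\subsection{The word combinatorial criterion}\label{srauzy}
A {\em primitive connection} of length $n\geq0$ is a piece of orbit $\beta_i,T\beta_i,\dots,T^n\beta_i$ whose last point, and no other, belongs to $\{\gamma_1,\dots,\gamma_{r-1}\}$. The following is Theorem 5 of \cite{fh}. We obtain it by following the boundary of an invariant set, as in \cite{kea}.

\begin{theorem}\label{rauzy}
Let $T$ be an interval exchange transformation without periodic points, and $M$ the greatest length of a primitive connection, or $0$ if there is none. Then $T$ is minimal if and only if $G_{M+1}$ is connected.
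\end{theorem}
\noindent{\bf Proof}\\
The union of the cylinders of a connected component is invariant, so minimality implies connectedness.

Suppose now that a forward orbit misses an interval $J=[a,b[$. We use the classical fact that all points of $J$ return to $J$ in bounded time \cite[Chapter 5]{cfs}. It shows that $U=\bigcup_{k\geq0}T^kJ$ is a finite union of semi-open intervals, and that $U$ misses our orbit. As $TU\subset U$ is another such union with the same measure, $TU=U$.

Let $B$ be the finite set of boundary points of $U$ in $]0,1[$. Since $T$ translates the interior of each $I_i$ onto that of $TI_i$, it maps $B\setminus\{\gamma_1,\dots,\gamma_{r-1}\}$ bijectively onto $B\setminus\{\beta_1,\dots,\beta_{r-1}\}$. There are no periodic points, so $B$ is a union of primitive connections. Each of its points is then some $T^{-k}\gamma_j$ with $0\leq k\leq M$. Thus $U$ is a union of cylinders of order $M+1$, and no edge joins these to the cylinders outside $U$.\qed

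\section{Unique ergodicity}\label{sue}
The next statement contains Theorems 17 and 21 of \cite{fh}.

\begin{theorem}\label{ue}
Let $T$ be a linearly recurrent interval exchange transformation, and $f$ a step function with at most two marked points. If $T_f$ is minimal, it is uniquely ergodic.
\end{theorem}

In place of the criteria of Masur and McMullen, we use {\em Boshernitzan's criterion} \cite{ve87,bos} in the following form: a minimal interval exchange transformation is uniquely ergodic if, for some $c>0$ and all $n$, its nonempty cylinders of order $n$ have length at least $c/n$.

\subsection{Separation of orbits}
Here $T$ is minimal and linearly recurrent. If $w\in L(T)$ has length $n$, every point enters $[w]$ before time $Cn$, so
\begin{equation}\label{eqcyl}
\lambda[w]\geq \frac1{Cn}.
\end{equation}
In particular $T$ is uniquely ergodic.

For a point or a finite set $Z$, let $O_n(Z)=\bigcup_{|k|\leq n}T^kZ$. We call a point {\em singular} if its two-sided orbit meets $\Gamma$, and {\em regular} otherwise. Given a finite set $\Gamma'\supset\Gamma$ of singular points, we put $D_n=O_n(\Gamma')\cup\{1\}$. A set is {\em $\eta$-separated} if its distinct points are at least $\eta$ apart.

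\begin{lemma}\label{sep}
There is $c>0$ such that, for all $n\geq1$ and $x\in I$, each of the sets $D_{2n}$ and $O_{2n}(x)$ is $c/n$-separated.
\end{lemma}
\noindent{\bf Proof}\\
The images under $T^n$ of the cylinders of order $2n+1$ partition $I$ into intervals whose left ends form $O_n(\Gamma)$. Since $O_n(\Gamma')\subset O_{n+n_0}(\Gamma)$ for a fixed $n_0$, the claim on $D_{2n}$ follows from \eqref{eqcyl}.

The claim on $O_{2n}(x)$ comes from the bound on powers of \cite{dhs}. Let $y\in I$, $k\geq1$, $\eta=|T^ky-y|$, and let $[w]$ be the cylinder of order $k$ containing $y$. Then $T^k$ translates $[w]$ by $\pm\eta$. If $2C\eta<\lambda[w]$, the word $w^{2C}$ is in $L(T)$, and so contains all the words of length $k+1$ of $L(T)$. There are at least $k+1$ of these, as the points $T^{-j}0$, $0\leq j\leq k$, are distinct. But $w^{2C}$ has at most $k$ factors of any given length. Hence $\eta\geq\lambda[w]/(2C)\geq 1/(2C^2k)$.\qed\\

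The next lemma is the usual tower argument for essential values \cite{schm}. A geometric criterion based on the same phenomenon, an isolated branch point, is given by P. Baron and E. Shuvaeva \cite{bs}.

\begin{lemma}\label{jump}
Let $f$ be a step function with $f=\varphi\circ T-\varphi$ almost everywhere, for a measurable $\varphi:I\to A$. Let $\zeta$ be a regular discontinuity of $f$, and $Z$ a finite set containing $\Gamma$ and the other discontinuities of $f$. Then
$$\max_{p\in O_n(\zeta)}\dist\big(p,O_{2n}(Z)\cup\{1\}\big)=o(1/n).$$
\end{lemma}
\noindent{\bf Proof}\\
Otherwise there is $0<\delta\leq c/2$ such that, for infinitely many $n$, an open interval $J$ of radius $h=\delta/n$, centred at some $T^k\zeta$ with $|k|\leq n$, misses $O_{2n}(Z)\cup\{1\}$. For $|j|\leq 2n$, $T^j$ is then a translation on $J$, and $T^jJ$ misses $Z$. The intervals $J_j=T^{j-k}J$, $|j|\leq n$, are centred at the $T^j\zeta$, and are disjoint by Lemma \ref{sep}. The only discontinuity of $f$ in their union is the centre of $J_0$.

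Put $\Delta(x)=\varphi(x+h)-\varphi(x)$. For almost every $x\in]\zeta-h,\zeta[$ and $-n\leq j<n$,
$$\Delta(T^{j+1}x)-\Delta(T^jx)=f(T^jx+h)-f(T^jx),$$
which is nonzero exactly when $j=0$. So $\Delta(T^jx)\neq0$ either for all $-n\leq j\leq0$ or for all $1\leq j\leq n$. Hence $\varphi(x+h)\neq\varphi(x)$ on a set of measure at least $nh=\delta$. As $h\to0$, this contradicts the continuity of translations in measure.\qed

\subsection{Functions with two or three values}\mbox{}\\
\noindent{\bf Proof of Theorem \ref{ue}}\\
As $T_f$ is minimal, so is $T$. Let $\nu$ be the product of $\lambda$ and the uniform probability on $A$. Any $T_f$-invariant probability projects to $\lambda$, so the average of its $N$ translates by $A$ is $\nu$. It is thus absolutely continuous with respect to $\nu$, and it is enough to show that $\nu$ is ergodic.

Suppose not. The fibres $K(x)$ of an invariant set of measure different from $0$ and $1$ satisfy $K(Tx)=K(x)+f(x)$. By ergodicity of $T$, they are almost all translates $S+\varphi(x)$ of one nontrivial set $S$. We replace $A$ by its quotient by the stabilizer of $S$. Then $T_f$ is still minimal, $f=\varphi\circ T-\varphi$ almost everywhere, and $s-\varphi(x)$ is a nonconstant invariant function.

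The function $f$ has at most two regular discontinuities. Suppose they are $P$ and $T^kP$ with $k\geq1$. Let $e$ be the jump of $f$ at $P$, and $\psi=e\sum_{j=1}^k1_{[T^jP,1[}$. Outside $\Gamma$, the only jumps of $\psi\circ T-\psi$ are $e$ at $P$ and $-e$ at $T^kP$. Subtracting this function from $f$, and $\psi$ from $\varphi$, removes the discontinuity $P$. It conjugates $T_f$ by $(x,s)\mapsto(x,s-\psi(x))$, which preserves minimality. So we may assume that the regular discontinuities lie on different orbits. Let $\Gamma'$ consist of $\Gamma$ and the singular discontinuities of $f$.

We claim that there is no regular discontinuity. Let $P$ be one, and $Q$ the other; if there is no other, $O_n(Q)$ denotes the empty set. By Lemma \ref{jump}, there are $p_n\in D_{2n}\cup O_{2n}(Q)$ with
$$0<\eta_n=|p_n-P|=o(1/n).$$

\noindent{\bf First case: $p_n\in D_{2n}$ for all large $n$.}
Then $p_n$ and $p_{n+1}$ are points of $D_{2n+2}$ at distance $o(1/n)$, so they are eventually equal by Lemma \ref{sep}. This contradicts $0<\eta_n\to0$.\\

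\noindent{\bf Second case: $p_n\in O_{2n}(Q)$ for infinitely many $n$.}
As in the geometric proof of \cite{fh}, we wait until the two close points come apart. For these $n$, put $t=\fl{c/(2\eta_n)}$. For large $n$ we have $t\geq2n$, so $p_n\in O_t(Q)$. Each of $O_{2t}(P)$, $O_{2t}(Q)$ and $D_{2t}$ is $2\eta_n$-separated, and in particular
$$\dist(P,O_{2t}(Q))=\dist(p_n,O_{2t}(P))=\eta_n.$$
We apply Lemma \ref{jump} at time $t$, to $\zeta=P$ and to $\zeta=Q$. As $1/t=O(\eta_n)$, both $P$ and $p_n$ must be within $o(\eta_n)$ of $D_{2t}$. This gives two points of $D_{2t}$ at distance $(1+o(1))\eta_n$, a contradiction.\\

Thus all the discontinuities of $f$ are in $\Gamma'$. We view $T_f$ as an interval exchange transformation, by putting $N$ copies of $I$ side by side and cutting each at the points of $\Gamma'$. Its cylinders of order $n$ have their ends in the copies of $D_n$, so they have length at least $c/n$. By Boshernitzan's criterion $T_f$ is uniquely ergodic, which contradicts the invariance of $s-\varphi(x)$.\qed

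\end{document}
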